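\documentclass{amsart}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\LL}{\mathcal L}
\allowdisplaybreaks

\begin{document}

\title[The generalized Ap\'ery numbers]{The Moment Property and the Infinite Log-convexity of the Generalized Ap\'ery Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that the generalized Ap\'ery numbers
$\sum_k\binom nk^r\binom{n+k}k^s$ form a Hamburger moment sequence for exactly three pairs $(r,s)$, those of the central Delannoy numbers and of Ap\'ery's two sequences. They form a Stieltjes moment sequence exactly for $(r,s)=(1,1)$ and $(2,2)$. Nevertheless, they are infinitely log-convex whenever $s\geq Cr^2$, where $C$ is an absolute constant, and the order $r^2$ is best possible. This solves the moment part of a problem of Wang and Zhu completely, and the log-convexity part up to a constant factor.
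\end{abstract}

\maketitle

\section{Introduction}

Ap\'ery's irrationality proofs \cite{Apery} rest on two members of the family
\begin{equation}\label{def}
A_n(r,s)=\sum_{k=0}^n\binom nk^r\binom{n+k}k^s,
\end{equation}
where $r$ and $s$ are positive integers. The numbers $A_n(2,2)$ are used for $\zeta(3)$. The numbers $B_n=A_n(2,1)$ are used for $\zeta(2)$, and they satisfy
\begin{equation}\label{recB}
(n+1)^2B_{n+1}=(11n^2+11n+3)B_n+n^2B_{n-1}.
\end{equation}
The family also contains the central Delannoy numbers $A_n(1,1)$.

For a sequence $S=\{S_n\}_{n=0}^\infty$, let $(\LL S)_n=S_{n-1}S_{n+1}-S_n^2$, so that $(\LL^kS)_n$ is defined for $n\geq k$. The sequence is infinitely log-convex if all these numbers are nonnegative, and strictly so if they are all positive. It is a Hamburger moment sequence if $S_n=\int x^n\,d\mu(x)$ for a positive measure $\mu$ on $\mathbb R$, and a Stieltjes moment sequence if $\mu$ can be taken on $[0,\infty)$.

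Chen and Xia \cite{CX} proved that Ap\'ery's two sequences are 2-log-convex, and conjectured that they are infinitely log-convex. Hou and Zhang \cite{HZ} treated any fixed iterate of $\LL$ for large $n$. Wang and Zhu \cite{WZ} found a structural approach: every Stieltjes moment sequence is infinitely log-convex. They recorded a conjecture of Sokal that both of Ap\'ery's sequences are Stieltjes moment sequences, and Edgar \cite{Edgar} proved this for $A_n(2,2)$. Wang and Zhu \cite[Section 5]{WZ} also posed the general problem of deciding whether $\{A_n(r,s)\}_{n=0}^\infty$ is infinitely log-convex, or even a Stieltjes moment sequence.

In this paper we show that these two questions have very different answers.
\begin{itemize}
\item The numbers $A_n(r,s)$ form a Hamburger moment sequence if and only if $(r,s)$ is $(1,1)$, $(2,1)$ or $(2,2)$. They form a Stieltjes moment sequence if and only if $(r,s)$ is $(1,1)$ or $(2,2)$. This is Theorem \ref{moment}.
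\item There is an absolute constant $C$ such that they are strictly infinitely log-convex, starting from $n=0$, whenever $s\geq Cr^2$. They are not even log-convex when $s\leq10^{-9}r^2$. These are Theorems \ref{infinite} and \ref{fail}.
\end{itemize}
Thus, apart from the Delannoy numbers, the moment property singles out Ap\'ery's two sequences, and it does not account for the infinite log-convexity in the family \eqref{def}. We do not compute $C$, and we do not decide the infinite log-convexity for the pairs between the two bounds, such as $(2,1)$.

The obstruction to the moment property is exponentially smaller than $A_n(r,s)$, so the usual asymptotic expansion does not detect it. For $r\geq4$ we isolate it by a summation formula. For $r\leq3$ we pair the sequence with contour integrals of the reciprocal of its summand and apply Carlson's theorem. For the iterates of $\LL$ we adapt the method of shrinking discs, developed for log-concavity by Liu and Mao \cite{LM} and by Xie, Zhang and Zhang \cite{XZZ}.

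Section 2 contains two criteria, one for each question. Section 3 deals with the recurrence relation of $A_n(r,s)$, and Section 4 with the estimates that the criteria require. The moment sequences are classified in Section 5. The results on log-convexity are proved in Section 6, which ends with a conjecture.

\section{Two criteria}

For a positive sequence $S$, write
\[
\rho_{k,n}=\frac{(\LL^kS)_{n-1}(\LL^kS)_{n+1}}{(\LL^kS)_n^2},\qquad n>k.
\]
Since $(\LL^{k+1}S)_n=(\LL^kS)_n^2(\rho_{k,n}-1)$, we have
\begin{equation}\label{rho}
\rho_{k+1,n}=\frac{(\rho_{k,n-1}-1)(\rho_{k,n+1}-1)}{(1-1/\rho_{k,n})^2}.
\end{equation}
We also write $\delta^2f(z)=f(z-1)-2f(z)+f(z+1)$. The first criterion is a log-convex counterpart of the criteria in \cite{LM,XZZ}. The use of the imaginary part in its proof is taken from \cite{XZZ}, and the last step is modeled on \cite[Lemma 2.1]{MS}.

\begin{thm}\label{crit1}
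Let $\{S_n\}_{n=0}^\infty$ be a positive sequence and let $s>0$. Put $\mu_n=s/(4n^2)$ and $K_n=\lceil\log_2(4/\mu_n)\rceil$. Suppose that each $n\geq1$ satisfies one of the following conditions.
\begin{itemize}
\item[($C_1$)] $K_n\leq-2$ and $\rho_{0,n}\geq3$.
\item[($C_2$)] For $K=\max(K_n+2,0)$, there is an $R<n$ with $R\geq2(K+2)^2$ and $\mu_nR^2\geq4000$, and there is a function $h$ analytic on $|z-n|\leq R$ and real for real $z$, such that $\Re h\geq\mu_n$ and $e^{h(m)}=\rho_{0,m}$ for all integers $m$ with $|m-n|\leq K$.
\end{itemize}
Then $\{S_n\}_{n=0}^\infty$ is strictly infinitely log-convex.
\end{thm}

\begin{proof}
Suppose that $n$ satisfies ($C_2$). Let $h_0=h$ and
\[
g_k=\log(1-e^{-h_k}),\qquad h_{k+1}(z)=h_k(z-1)+h_k(z+1)+\delta^2g_k(z).
\]
We claim that $\Re h_k\geq2^{k-1}\mu_n$ on $|z-n|\leq R/(k+1)$ for $k\leq K$. If this holds up to some $k<K$, then $|\Im g_k|<\pi/2$ on this disc. At a point of the next disc, the $l$th Taylor coefficient of $g_k$, $l\geq1$, is therefore at most $\pi D^{-l}$ in modulus, where $D=R/((k+1)(k+2))\geq2$. Hence $|\delta^2g_k|\leq2\pi/(D^2-1)\leq9/D^2$ there, and
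\[
2^{-k-1}\Re h_{k+1}\geq\mu_n-\frac9{R^2}\sum_{j\geq0}\frac{(j+1)^2(j+2)^2}{2^{j+1}}
=\mu_n-\frac{1872}{R^2}\geq\frac{\mu_n}2 .
\]
This proves the claim.

We now show by induction on $k$ that $\rho_{k,n}>1$ for all $n>k$, and that $\rho_{k,n}\geq3$ if in addition $k\geq K_n$. Let $k\leq\max(K_n+2,0)$. Under ($C_1$) there is nothing to prove. Under ($C_2$), relation \eqref{rho} gives $\rho_{k,n}=e^{h_k(n)}\geq\exp(2^{k-1}\mu_n)$, which suffices. For larger $k$ we have $k-1\geq K_n+2\geq K_{n\pm1}$, so \eqref{rho} gives $\rho_{k,n}\geq4$. This completes the proof.
\end{proof}

The second criterion rests on Carlson's theorem \cite[Section 9.2]{Boas}. Fix a positive integer $c$, and call a function \emph{admissible} if it is analytic for $\Re z\geq c$ and bounded there by $e^{O(|z|)}$. Carlson's theorem states that an admissible function is identically zero if it vanishes at the integers $n\geq c$ and is $O(e^{a|z|})$ on $\Re z=c$ for some $a<\pi$.

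\begin{thm}\label{crit2}
Let $W$ be admissible, and let $W(n)=w$ for all integers $n\geq c$.
\begin{itemize}
\item[(i)] If $W$ has polynomial growth on $\Re z=c$, then $W(z)=w$ for all $z$.
\item[(ii)] If for some $\varepsilon>0$ we have
\begin{equation}\label{gap}
W(c+i\tau)=O(e^{-\varepsilon\tau}),\qquad W(c-i\tau)=O(e^{(2\pi-\varepsilon)\tau})\qquad(\tau\to+\infty),
\end{equation}
then $w=0$.
\end{itemize}
\end{thm}

\begin{proof}
In both cases Carlson's theorem applies to $(W(z)-w)e^{-i(\pi-\varepsilon/2)z}$ for small $\varepsilon>0$. So $W$ is constant. In case (ii), let $\tau\to+\infty$.
\end{proof}

\section{The recurrence relation}

From now on we write $A_n=A_n(r,s)$ and $d=r+s$. The summand in \eqref{def} is $T(n,k)$, where
\[
T(z,x)=\frac{\Gamma(z+1)^{r-s}\,\Gamma(z+x+1)^s}{\Gamma(x+1)^d\,\Gamma(z-x+1)^r}.
\]
Its size is governed by
\[
\Phi(\kappa)=s(1+\kappa)\log(1+\kappa)-(r+s)\kappa\log\kappa-r(1-\kappa)\log(1-\kappa),
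\]
with principal logarithms. We have
\begin{equation}\label{Phi}
\begin{split}
\Phi'(\kappa)&=r\log(1-\kappa)+s\log(1+\kappa)-(r+s)\log\kappa,\\
\Phi''(\kappa)&=-\frac r{\kappa(1-\kappa)}-\frac s{\kappa(1+\kappa)}.
\end{split}
\end{equation}
Put
\[
\lambda(\kappa)=e^{\Phi(\kappa)-\kappa\Phi'(\kappa)}=\frac{(1+\kappa)^s}{(1-\kappa)^r},\qquad
\chi(\kappa)=(1-\kappa)^r(1+\kappa)^s-\kappa^d .
\]
For $\Im\kappa>0$, let $\alpha_0=\arg\kappa$, $\alpha_1=-\arg(1-\kappa)$ and $\alpha_2=\arg(1+\kappa)$. Define
\begin{equation}\label{angles}
\omega=-\Im\Phi'=r(\alpha_0+\alpha_1)+s(\alpha_0-\alpha_2),\qquad \theta=r\alpha_1+s\alpha_2 .
\end{equation}
Then $\theta$ is an argument of $\lambda$. Consider an arc in the upper half-plane on which $\Re\Phi'=0$. Along it $\omega$ is strictly monotone, because $\Phi''$ has no nonreal zero. Since $(\log\lambda)'=-\kappa\Phi''$, we also have
\begin{equation}\label{dtheta}
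\frac{d\theta}{d\omega}=\Re\kappa .
\end{equation}

Let $\mathcal P$ be the set of pairs $(r,s)$ with $r\leq3$, other than $(1,1)$, $(2,1)$ and $(2,2)$. A pair in $\mathcal P$ has $r=3$ or $s>r$.

\begin{lem}\label{roots}
Let $(r,s)\in\mathcal P$. The zeros of $\chi$ are simple. The values of $\lambda$ at these zeros are distinct, and none of them is a negative real number.
\end{lem}

\begin{proof}
Under $y=1+1/\kappa$, the zeros of $\chi$ correspond to the solutions $y\neq1$ of
\begin{equation}\label{y}
y^s(y-2)^r=1,
\end{equation}
which we call roots. Every root is an algebraic unit, and its value is $\lambda=y^{2s}(y-1)^{r-s}$. A multiple root would equal $2s/d$, but the only positive rational unit is $1$. A real root satisfies $y>1$, or else $y<0$ and $d$ is even. In both cases $\lambda>0$. If the values are distinct, then nonreal roots have nonreal values. So we only need to prove distinctness.

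Note that values which are conjugate over $\mathbb Q$ are taken by equally many roots. With $X=|y|^2$, the curve $\Re\Phi'=0$ is given by
\begin{equation}\label{X}
|y-2|^2=X^{-s/r},\qquad\text{or}\qquad 2|y-1|^2=X+X^{-s/r}-2 .
\end{equation}

First let $s\leq r=3$. For $s=3$ the roots are $1\pm\sqrt2$ and $1\pm e^{\pm\pi i/6}$, and their sixth powers are distinct. For $s=1,2$, equation \eqref{y} is irreducible. Indeed, for $s=1$ it is an Eisenstein equation in $y-1$. For $s=2$ it has no rational root and has an irreducible quartic factor modulo $2$. The real root $y_0>2$ is the only root of largest modulus. By \eqref{X}, $|\lambda|$ increases with $X$ for $X>1$, while $|\lambda|\leq4$ for $X\leq1$. Hence the value at $y_0$ is taken only once, and so are all the values.

Now let $s>r$. No root has modulus $1$. Call a root inner if $|y|<1$ and outer if $|y|>1$.

For $X<1$, the modulus $|\lambda|=X^s|y-1|^{r-s}$ strictly increases with $X$, by \eqref{X}. So two inner roots with the same value are complex conjugates, and this value is real. The points of the curve \eqref{X} with $X<1$ and $\Im\kappa>0$ form an arc on which $\Re\kappa<-1/2$. It starts at a point $\kappa\in(-1,0)$ and goes to infinity with $\arg\kappa\to\pi/2$. By \eqref{angles} and \eqref{dtheta}, along this arc $\omega$ decreases from $d\pi$ to $r\pi$, and $\theta+\omega/2$ strictly increases from $d\pi/2$ to $(d+r)\pi/2$. At a root we have $\omega\in2\pi\mathbb Z$. As $r\leq3$, \emph{at most one pair of nonreal inner roots has a real value}. Inner roots also satisfy
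\begin{equation}\label{inner}
|\lambda|=|y-2|^{-2r}|y-1|^{r-s}>9^{-r}2^{r-s}.
\end{equation}

Rouch\'e's theorem, on a circle about $2$ of radius slightly less than $1$, shows that there are $r$ outer roots. They are real, except for one conjugate pair when $r=3$. By \eqref{X} they satisfy $|y-1|^2<(X-1)/2\leq X^2/8$, so that
\begin{equation}\label{outer}
|\lambda|>X^r8^{(s-r)/2}>1 .
\end{equation}
The real outer roots exceed $2s/d$, and $y^{2s}(y-1)^{r-s}$ increases beyond this point. So their values are distinct. The points of the curve with $X>1$ and $\Im\kappa>0$ form an arc from $(0,1)$ to $(1,\infty)$. Along it $X$ decreases, and both $\omega$ and $\theta$ go from $0$ to $r\pi$. Moreover,
\[
\Re\kappa=\frac{1+u}{2(1-u)},\qquad u=\frac{1-X^{-s/r}}{X-1}\in(0,1).
\]
Thus $\Re\kappa$ exceeds $1/2$ and increases along the arc, and its mean with respect to $\omega$ is $1$. For $r=3$ this gives $\pi<\theta<2\pi$ at $\omega=2\pi$. So the nonreal outer roots have nonreal values $\lambda_1$ and $\bar\lambda_1$.

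Suppose that some value is repeated. The product of its conjugates has modulus at most $1$, since $y$ is a unit, $y-1$ is a nonzero algebraic integer and $r<s$. So some conjugate $\lambda_*$ has $|\lambda_*|\leq1$. By \eqref{outer}, it is taken exactly twice, at a pair of nonreal inner roots. It is irrational, since nonreal quadratic units have modulus $1$. Each of its other conjugates is taken exactly twice, and at least once at an outer root. This root cannot be real. Otherwise the second root would be real and inner, and its value would have modulus less than $|\lambda_*|$.

Hence $r=3$, and the conjugates are $\lambda_*,\lambda_1,\bar\lambda_1$. They account for six roots. The other $s-3$ roots consist of $y_0>2$ and inner roots, and their product is $\pm1$. This is impossible for $s=4$. For $s=5$ it gives a root with $|y|<1/2$ and $|y-2|=|y|^{-5/3}>3$, which is also impossible. For $s\geq6$, an outer root satisfies $2-|y|\leq|y|^{-2}$, whence $X>2$. Then \eqref{inner} and \eqref{outer} give
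\[
|\lambda_1|^2|\lambda_*|>2^6\,4^{s-3}/729>1 .
\]
This contradiction completes the proof.
\end{proof}

The next lemma uses the polynomial reduction familiar from creative telescoping; see \cite{CHKL}.

\begin{lem}\label{cyclic}
Let $(r,s)\in\mathcal P$ and $\nu=\deg\chi$. For every $j\geq0$ there are rational functions $b_{j,1},\dots,b_{j,\nu}$ such that, for all large $n$,
\begin{equation}\label{shift}
\sum_{k=0}^nk^jT(n,k)=\sum_{l=1}^\nu b_{j,l}(n)A_{n-l}.
\end{equation}
Moreover, $F(t)=\sum_nA_nt^n$ continues analytically along the whole negative real axis.
\end{lem}

\begin{proof}
Let $\mathcal O$ be the ring of rational functions of $n$ that are finite at $n=\infty$. Put $\kappa=k/n$ and
\[
T_*(k)=T(n,k)\prod_{a=0}^{\nu-1}\Big(\frac n{n+k-a}\Big)^s .
\]
For $0\leq l\leq\nu$ we have $T(n-l,k)=p_l(\kappa)T_*(k)$, where $p_l\in\mathcal O[\kappa]$ reduces at $n=\infty$ to $(1+\kappa)^{s\nu}\lambda(\kappa)^{-l}$. Since
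\[
(k+1)^dT_*(k+1)=(n-k)^r(n+k-\nu+1)^sT_*(k),
\]
the sum $\sum_{k=0}^np(\kappa)T_*(k)$ telescopes to zero for each of the polynomials
\[
p=(1-\kappa)^r\Big(1+\kappa-\frac{\nu-1}n\Big)^s\Big(\kappa+\frac1n\Big)^a-\kappa^{d+a},\qquad a\geq0 .
\]
Here $\nu=d$ for odd $r$, and $\nu=d-1$ for $r=2$. In both cases $p$ has degree $\nu+a$ and reduces to $\kappa^a\chi(\kappa)$, so its leading coefficient is a unit of $\mathcal O$. The quotient of $\mathcal O[\kappa]$ by the span of these polynomials is therefore free of rank $\nu$, and it reduces to $\mathbb C[\kappa]/(\chi)$. By Lemma \ref{roots} and the Vandermonde determinant, $p_1,\dots,p_\nu$ form a basis of it. Expanding $\kappa^jp_0$ in this basis gives \eqref{shift}.

For $j=0$ we obtain a recurrence relation for $A_n$ in which
\[
1-\sum_{l=1}^\nu b_{0,l}(\infty)t^l=\prod_{\chi(\kappa)=0}(1-\lambda(\kappa)t).
\]
After clearing denominators, it becomes a linear differential equation for $F$ with polynomial coefficients and polynomial right-hand side. The leading coefficient is this product times a power of $t$, and it has no negative zero by Lemma \ref{roots}. This completes the proof.
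\end{proof}

\section{Three estimates}

We shall use the following form of the Abel--Plana formula. Let $x_-<x_+$ lie in $\frac12+\mathbb Z$, and let $\Gamma_+$ and $\Gamma_-$ be paths from $x_-$ to $x_+$ in the upper and lower half-planes. If $f$ is analytic on and between them, then
\begin{equation}\label{AP}
\sum_{x_-<j<x_+}f(j)=\int_{x_-}^{x_+}f(x)\,dx+\int_{\Gamma_+}\frac{f(x)\,dx}{e^{-2\pi ix}-1}+\int_{\Gamma_-}\frac{f(x)\,dx}{e^{2\pi ix}-1}.
\end{equation}
When $z$, $z\kappa$ and $z(1\pm\kappa)$ are large and lie in the right half-plane, Stirling's formula gives
\begin{equation}\label{stirling}
T(z,z\kappa)=\frac{(1+\kappa)^{s/2}\,e^{z\Phi(\kappa)}}{(2\pi z\kappa)^{d/2}(1-\kappa)^{r/2}}
\exp O\Big(\frac d{|z|}+\frac d{|z\kappa|}+\frac s{|z(1+\kappa)|}+\frac r{|z(1-\kappa)|}\Big),
\end{equation}
with an absolute implied constant. In the first two lemmas $r$ and $s$ are fixed.

\begin{lem}\label{second}
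Let $r\geq4$. There are a nonreal number $\lambda_1$, a number $\gamma\neq0$, and a function $I$, analytic for $\Re z\geq0$ and bounded there by $(2+|z|)^{O(1)}e^{O(\Re z)}$, such that
\[
A_n=I(n)+n^{(1-d)/2}\big(\gamma\lambda_1^n+\bar\gamma\bar\lambda_1^n+o(|\lambda_1|^n)\big).
\]
\end{lem}

\begin{proof}
Let $I(z)=z\int_0^1T(z,z\kappa)\,d\kappa$. We have $|\Gamma(1+w)|\asymp(1+|w|)^{1/2}|w^we^{-w}|$ for $\Re w\geq0$, and $\Phi$ is real on $[0,1]$. This gives the bound on $I$.

In the open upper half-disc with diameter $[0,1]$ we have $\alpha_0+\alpha_1<\pi/2$ and $\alpha_2<\alpha_1$. So $\Re\Phi''<0$ there, by \eqref{Phi}. Hence $\omega$ strictly increases on each vertical segment of the half-disc, from $0$ to a value greater than $r\pi/2\geq2\pi$. For $0<\omega_0\leq2\pi$, the level curve $\omega=\omega_0$ is thus a graph over $(0,1)$. By \eqref{angles}, it meets the real axis at $0$ and $1$ at positive angles. Along it, $\Phi'+i\omega_0$ is real and strictly decreases from $+\infty$ to $-\infty$, so it vanishes at exactly one point $\kappa(\omega_0)$. At this point $|1-\kappa|<|\kappa|$, so that $1/2<\Re\kappa<1$. By \eqref{dtheta}, the number $\lambda_1=\lambda(\kappa(2\pi))$ has an argument in $(\pi,2\pi)$.

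On the curve $\omega=2\pi$, the derivative of $\Re(\Phi+2\pi i\kappa)$ with respect to $\Re\kappa$ is $\Re\Phi'$. So this function has a unique and nondegenerate maximum, at the saddle point $\kappa(2\pi)$. The maximum is $\log|\lambda_1|$, and it exceeds the endpoint values $0$ and $s\log4$.

Apply \eqref{AP} to $T(n,x)$ with $x_-=1/2$ and $x_+=n-1/2$. For $\Gamma_+$ take the curve $\omega=2\pi$, dilated by $n$ and modified within a bounded distance of its ends. For $\Gamma_-$ take its reflection. The end pieces, the terms $k=0$ and $k=n$, and the difference between the first integral and $I(n)$ are all at most $n^{O(1)}4^{sn}$ in modulus. By \eqref{stirling} and the saddle point method, the other two integrals give the stated terms.
\end{proof}

Next let $(r,s)\in\mathcal P$, fix an integer $c>d+1$, and put
\[
U(z,x)=\frac1{x^d\,T(z,x)}=\frac{\Gamma(z+1)^{s-r}\,\Gamma(x)^d\,\Gamma(z-x+1)^r}{\Gamma(z+x+1)^s}.
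\]
For integers $j,l$ with $0\leq j<d$ and $2|l|\leq r$, define
\[
Y_{j,l}(z)=\frac1{2\pi i}\int_{3/2-i\infty}^{3/2+i\infty}x^jU(z,x)e^{2\pi il(x-z)}\,dx .
\]
For $r\leq2$, choose $m\in\{1,2\}$ with $m\equiv d\pmod2$. Then
\[
\psi(x)=e^{-\pi imx}\sin^d\pi x
\]
has period $1$, and the poles of $U(z,x)\psi(x)$ lie among $x=z+1,z+2,\dots$. Define
\[
Y_j^\pm(z)=\frac1{2\pi i}\int x^jU(z,x)\psi(x)\,dx,
\]
taken from left to right along a horizontal line that passes above $z$ for $Y_j^+$ and below $z$ for $Y_j^-$.

\begin{lem}\label{dual}
These integrals are admissible functions of $z$. There is an $\varepsilon>0$ such that the following hold as $\tau\to+\infty$.
\begin{itemize}
\item[(a)] If $r=3$, then $e^{2\pi iz}Y_{j,1}(z)$ satisfies \eqref{gap}.
\item[(b)] If $r\leq2$, then $Y_{j,0}(c\pm i\tau)$ have polynomial growth. If $r=2$, then so do $Y_{j,-1}(c+i\tau)$ and $Y_{j,1}(c-i\tau)$.
\item[(c)] If $r\leq2$, then $Y_j^-(c+i\tau)=O(e^{-\varepsilon\tau})$ and $Y_j^+(c-i\tau)=O(e^{(2\pi-\varepsilon)\tau})$.
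\end{itemize}
\end{lem}

\begin{proof}
Let $\Re z\geq c$ and $|x|\geq3|z|$, and let $x$ be at distance at least $1/4$ from the poles of $\Gamma(x)\Gamma(z-x+1)$. Stirling's formula and the reflection formula give
\begin{equation}\label{far}
|U(z,x)|\leq e^{O(|z|)}\,|x/z|^{(r-s)\Re z}\,e^{-\pi r|\Im x|}.
\end{equation}
Also $|U(z,x)|\leq e^{O(|z|)}$ for $\Re x=3/2$ and $|x|\leq3|z|$. Admissibility follows. For $Y_j^\pm$ one uses the lines $\Im x=\pm3|z|$, and for $s<r=3$ the inequality $|x/z|^{2|z|}\leq e^{|x|}$.

Now let $z=c+i\tau$. The estimates at $c-i\tau$ will follow by complex conjugation. From $|\Gamma(a+iu)|\asymp(1+|u|)^{a-1/2}e^{-\pi|u|/2}$, for fixed $a>0$, we get
\begin{equation}\label{vertical}
|U(z,\tfrac32+iu)|\leq\tau^{O(1)}(1+|u|)^{(r-s)c}\exp\big(-\pi r\operatorname{dist}(u,[0,\tau])\big).
\end{equation}
This proves (b).

For (a), write $x=3/2+\tau\xi$. Up to a power of $\tau+|x|$, the modulus of $U$ on the contours below is $e^{\tau E(\xi)}$, where
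\[
E(\xi)=\Re\big[(s-r)i\log i+(r+s)\xi\log\xi+r(i-\xi)\log(i-\xi)-s(i+\xi)\log(i+\xi)\big].
\]
As in \eqref{vertical}, $E(iv)\leq-3\pi\operatorname{dist}(v,[0,1])$. So on the imaginary axis $E-2\pi\Im\xi\leq0$, with equality only at $\xi=0$, and $E+2\pi\Im\xi\leq2\pi$, with equality only at $\xi=i$. Both expressions decrease linearly at infinity. The derivative
\[
\frac{\partial E}{\partial\Re\xi}=(r+s)\log|\xi|-r\log|i-\xi|-s\log|i+\xi|
\]
is negative near $0$ and positive near $i$. For the weight $e^{2\pi ix}$, indent the contour by a small fixed semicircle to the right of $\xi=0$. For the weight $e^{-2\pi ix}$, indent it to the left of $\xi=i$. No pole is crossed, and the maximum is strictly lowered in both cases. This proves (a).

For (c), write $x=-\tau\zeta$ and put $y=d/(2s)$, so that $1/2<y<1$. For $1/2\leq\Im\zeta\leq y$, Stirling's formula gives
\[
|U(z,x)\sin^d\pi x|=\pi^d\left|\frac{\Gamma(z+1)^{s-r}\Gamma(z-x+1)^r}{\Gamma(1-x)^d\,\Gamma(z+x+1)^s}\right|
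\leq\tau^{O(1)}(1+|\zeta|)^{(r-s)c}e^{\tau E_1(\zeta)},
\]
where
\[
E_1(\zeta)=\Re\big[(s-r)i\log i+r(i+\zeta)\log(i+\zeta)-(r+s)\zeta\log\zeta-s(i-\zeta)\log(i-\zeta)\big].
\]
We have $E_1=0$ on the segment $[i/2,iy]$, and
\[
\frac{\partial E_1}{\partial\Re\zeta}=r\log\Big|\frac{i+\zeta}\zeta\Big|+s\log\Big|\frac{i-\zeta}\zeta\Big| .
\]
This derivative is positive on $\Im\zeta=1/2$, so $E_1\leq0$ on the left half of that line. At $\zeta=u+iy$ it equals
\[
\frac r2\log\big(1+(2y+1)v\big)+\frac s2\log\big(1-(2y-1)v\big),\qquad v=\frac1{u^2+y^2}.
\]
This is a concave function of $v$ that vanishes at $v=0$. So as $u$ increases from $0$, its sign can only change from negative to positive. Its integral over $u>0$ is $\frac\pi2(r-s(2y-1))=0$. Hence $E_1\leq0$ on the right half of the line $\Im\zeta=y$.

Move the contour of $Y_j^-$ to these two half-lines, joined by the segment $[i/2,iy]$. It stays below the poles. On it,
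\[
|e^{-\pi imx}|\leq e^{-\pi\tau/2}\qquad\text{and}\qquad|e^{\pi imx}|\leq e^{2\pi y\tau}.
\]
The first inequality gives the bound for $Y_j^-(c+i\tau)$. After conjugation, the second gives the bound for $Y_j^+(c-i\tau)$. This completes the proof.
\end{proof}

The last estimate is uniform in $r$ and $s$. We index the terms of \eqref{def} from the top, and write
\begin{equation}\label{aj}
a_j(z)=T(z,z-j)=\binom{2z}z^s\prod_{l=0}^{j-1}Q_l(z),\qquad
Q_j(z)=\Big(\frac{z-j}{j+1}\Big)^r\Big(\frac{z-j}{2z-j}\Big)^s .
\end{equation}
For $0\leq j\leq n$,
\begin{equation}\label{Q}
(j+1)^rQ_j(n)\ \text{ decreases in $j$ and is at most }\ (2^{-s/r}n)^r .
\end{equation}
Let $\beta\in(0,1/2)$ be determined by $\Phi'(1-\beta)=0$, that is,
\begin{equation}\label{beta}
\Big(\frac{1-\beta}\beta\Big)^r\Big(\frac{1-\beta}{2-\beta}\Big)^s=1 .
\end{equation}

\begin{lem}\label{interp}
There are absolute constants $c_0\in(0,1/4)$, $C_1$ and $C_2$ such that the following holds for $s\geq C_2r^2$ and $n\geq C_1r$. There is a function $f$, analytic and nonzero on $|z-n|\leq c_0n/r$ and positive for real $z$, such that $f(m)=A_m$ for all integers $m$ with $|m-n|\leq2\log_2(n/r)+1$, and
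\[
\Re\,\delta^2\log f(z)\geq\frac s{4n^2}\qquad\text{for }|z-n|\leq\frac{c_0n}{2r}.
\]
\end{lem}

\begin{proof}
We choose, in this order, a small $\eta$, a large $v_0$, a small $c_0\leq\eta^2$, a large $C_1$ and a large $C_2$. By \eqref{beta}, $2^{s/r}\beta\to1$ and $s\beta/r\to0$ as $s/r\to\infty$. Put
\[
v=\beta n/r,\qquad J=\lfloor nr/s\rfloor,\qquad f_0=\sum_{j=0}^Ja_j .
\]
For $j\leq J$ and $|z-n|\leq n/4$, we have
\[
(\log Q_j)'=\frac r{z-j}+\frac{sj}{(z-j)(2z-j)}=O(r/n),\qquad(\log Q_j)''=O(r/n^2).
\]
In particular, on the disc $|z-n|\leq c_0n/r$,
\begin{equation}\label{slow}
Q_j(z)=Q_j(n)e^{O(c_0)}.
\end{equation}
We claim that on this disc there are analytic functions $u$ and $w$ with
\begin{equation}\label{claim}
f_0=e^u(1+w),\qquad|w|\leq\frac12,\qquad u''=\frac s{2z^2}+O\Big(\frac{v_0r^2}{n^2}+\frac s{n^3}\Big).
\end{equation}

Suppose first that $v\leq v_0$, and let $a_{j_0}(n)$ be a largest term. By \eqref{Q}, $j_0\leq2^{-s/r}n$, so that $j_0\leq2v_0r$ and $j_0\leq J$. It also follows from \eqref{Q} that $a_j(n)/a_{j_0}(n)\leq\vartheta^{|j-j_0|-1}$, where $\vartheta<1$ depends only on $v_0$. By \eqref{slow}, if $c_0$ is small, then $f_0/a_{j_0}$ stays within $1/2$ of its value at $n$, and this value is at least $1$. Since
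\[
(\log a_{j_0})''=\frac s{2z^2}+O\Big(\frac s{n^3}+\frac{j_0r}{n^2}\Big),
\]
the claim follows.

Suppose now that $v>v_0$. For $|x-\beta n|\leq\eta v$ and $\kappa=1-x/z$, we have $\kappa=1-\beta+O(\eta\beta/r)$ and $\Phi''(\kappa)=-(1+O(\eta))r/\beta$. So \eqref{stirling} gives
\begin{equation}\label{gauss}
T(z,z-x)=(1+O(\eta))\,\Lambda(z)\exp\Big(-(1+O(\eta))\frac{(x-\beta z)^2}{2v}\Big),
\end{equation}
where $\Lambda(z)$ is a constant multiple of $z^{-d/2}e^{z\Phi(1-\beta)}$. Note that $|\beta z-\beta n|\leq\eta^2v$. Apply \eqref{AP} with $x_\pm=\beta n\pm\eta v/2+O(1)$, which lie in $(0,J)$, and with rectangular paths of height $\eta v/4$. Moving the first integral to the horizontal line through $\beta z$, we find that it equals $(1+O(\eta))\sqrt{2\pi v}\,\Lambda(z)$. The other two integrands are $O(e^{-\eta^2v/20}|\Lambda|)$. On the vertical sides this follows from \eqref{gauss}, and on the horizontal sides from the size of the denominators.

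To bound the remaining terms, observe that for $|j-\beta n|\leq\eta v$,
\[
\log Q_j(n)=-(1+O(\eta))\frac{j-\beta n}v+O(1/v).
\]
By \eqref{Q} and \eqref{slow}, the terms of $f_0(z)$ outside $(x_-,x_+)$ therefore decrease away from this interval with ratio at most $e^{-\eta/4}$. Their sum is $O(\eta^{-1}e^{-\eta^2v/20}|\Lambda|)$. This proves \eqref{claim} with $e^u=\sqrt{2\pi v}\,\Lambda$.

Finally, for integers $m\in[n/2,2n]$, \eqref{Q} gives
\[
0\leq\frac{A_m}{f_0(m)}-1\leq\sum_{j>J}\Big(\frac{2en\,2^{-s/r}}j\Big)^{rj}\leq\sum_{j>J}2^{-sj/2}\leq2^{1-nr/2}.
\]
Let $p$ be the Lagrange polynomial that interpolates $A_m/f_0(m)-1$ at the required integers. It has degree $O(\log n)$, so $|p|\leq n^{O(\log n)}2^{-n/2}\leq1/2$ on the disc. Take $f=(1+p)f_0$. By \eqref{claim} and Cauchy's estimate,
\[
\delta^2\log f=\frac s{2z^2}+O\Big(\frac{(v_0+c_0^{-2})r^2}{n^2}+\frac s{n^3}\Big)
\]
on the smaller disc. For large $C_1$ and $C_2$ the real part is at least $s/(4n^2)$. This completes the proof.
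\end{proof}

\section{The moment property}

We begin with the numbers $B_n$, for which the conjecture recorded in \cite{WZ} has to be modified. This case needs only a Sturm comparison, and it may well be known.

\begin{thm}\label{thmB}
The sequence $\{B_n\}_{n=0}^\infty$ is a Hamburger moment sequence. No sequence $\{B_n\}_{n=N}^\infty$ is a Stieltjes moment sequence.
\end{thm}

\begin{proof}
By \eqref{recB}, $F(t)=\sum B_nt^n$ is annihilated by
\[
Dy=(py')'+(t+3)y,\qquad p=t(t-t_+)(t-t_-),\qquad t_\pm=\frac{-11\pm5\sqrt5}2 .
\]
For $\varphi=(1-6t)^{-1/2}$ we have $D\varphi=t(9t^2+6t+22)(1-6t)^{-5/2}$, which is negative for $t<0$. Let $\Omega=p(F\varphi'-F'\varphi)$. Then
\[
\Omega(0)=0,\qquad\Omega'=F\,D\varphi,\qquad(F/\varphi)'=-\Omega/(p\varphi^2).
\]
Also $p>0$ on $(t_-,0)$. As $t$ decreases from $0$, both $\Omega$ and $F/\varphi$ therefore increase for as long as $F>0$. So $F>0$ on $(t_-,0)$. Since $\int dt/p$ diverges at $t_-$, we have $F\to+\infty$ there. The generating function of a measure on $[0,\infty)$ has no negative singularity, so the second assertion follows. On $(0,t_+)$ we have $F>0$ and $(-pF')'=(t+3)F>0$, so $F\to+\infty$ at $t_+$ as well.

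Let $G(z)=F(1/z)/z$ and $\lambda_\pm=1/t_\pm=-t_\mp$. By \eqref{recB}, $G(-t)$ is also annihilated by $D$. Hence $G$ is analytic outside $[\lambda_-,\lambda_+]$, with at most logarithmic growth at $\lambda_-$, $0$ and $\lambda_+$. Cauchy's formula gives
\[
B_n=\int_{\lambda_-}^{\lambda_+}x^nw(x)\,dx,\qquad w(x)=-\frac1\pi\Im G(x+i0).
\]
Near $\lambda_+$ we have $G=-a(z)\log(z-\lambda_+)+b(z)$ with $a$ and $b$ real analytic, and $a(\lambda_+)>0$ because $G\to+\infty$. So $w=a$ is positive and bounded just to the left of $\lambda_+$. On $(0,\lambda_+)$, the functions $w(x)$ and $F(-x)>0$ solve the same second order equation. Their quotient is therefore monotone, and it tends to $0$ at $\lambda_+$. Thus $w>0$ on $(0,\lambda_+)$. The same argument applies to $(\lambda_-,0)$, since $G\to-\infty$ at $\lambda_-$. This completes the proof.
\end{proof}

\begin{thm}\label{moment}
Let $r$ and $s$ be positive integers. The sequence $\{A_n(r,s)\}_{n=0}^\infty$ is a Hamburger moment sequence if and only if
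\[
(r,s)\in\{(1,1),(2,1),(2,2)\},
\]
and it is a Stieltjes moment sequence if and only if $(r,s)\in\{(1,1),(2,2)\}$. The negative assertions remain true after finitely many initial terms are deleted.
\end{thm}

\begin{proof}
The pairs $(1,1)$ and $(2,2)$ give Stieltjes moment sequences, by \cite[Section 3]{WZ} and \cite{Edgar} respectively. The pair $(2,1)$ is covered by Theorem \ref{thmB}. For any other pair, suppose that $A_n=\int x^{n-N}d\mu(x)$ for $n\geq N$, where $\mu$ is a positive measure on $\mathbb R$. Since $A_n$ grows at most exponentially, $\mu$ has compact support. Up to a polynomial, $F(t)=\sum A_nt^n$ equals $t^N\int(1-xt)^{-1}d\mu(x)$. In particular, $F$ is analytic off the real axis.

First let $r\geq4$, and use Lemma \ref{second}. For small $t>0$, the residue theorem gives Lindel\"of's representation
\[
\sum_{n\geq1}I(n)(-t)^n=-\frac1{2i}\int_{1/2-i\infty}^{1/2+i\infty}\frac{I(z)t^z}{\sin\pi z}\,dz .
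\]
The integral is analytic for $|\arg t|<\pi$. So $\sum(A_n-I(n))t^n$ continues analytically to the upper and lower half-planes. But by Lemma \ref{second}, its $d$th derivative is unbounded as $t$ tends radially to the nonreal point $1/\lambda_1$. This is a contradiction.

It remains to consider $(r,s)\in\mathcal P$. By Lemma \ref{cyclic} and the Stieltjes inversion formula, $\mu$ has no mass on $(-\infty,0)$. Therefore
\[
M(z)=\int_{(0,\infty)}x^{z-N}\,d\mu(x)
\]
equals $A_n$ at the integers $n>N$, and is bounded by $e^{O(\Re z)}$ for $\Re z\geq N+1$.

Let $P(x)=(n-x)^r(n+x+1)^s$, so that $(x+1)^dT(n,x+1)=P(x)T(n,x)$. Consider the following polynomial in $x$, of degree less than $d$:
\[
H(n,x)=\sum_{k=0}^nT(n,k)\Big(\frac{x^d-k^d}{x-k}-\frac{P(x-1)-P(k)}{x-1-k}\Big).
\]
The terms containing $k^d$ cancel those containing $P(k)$ after a shift of $k$. So $H(n,x)=x^dS(x)-P(x-1)S(x-1)$, where $S(x)=\sum_{k=0}^nT(n,k)/(x-k)$. Equivalently,
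\begin{equation}\label{tele}
H(n,x)U(n,x)=\frac{S(x)}{T(n,x)}-\frac{S(x-1)}{T(n,x-1)}.
\end{equation}
By \eqref{shift}, for large $n$ the coefficients of $H(n,x)$ are linear combinations of $A_{n-1},\dots,A_{n-\nu}$ over $\mathbb C(n)$. Replace $n$ by $z$ and $A_{n-l}$ by $M(z-l)$. If $c$ is large, we obtain admissible functions $H_j(z)$, of polynomial growth on $\Re z=c$, such that $H(n,x)=\sum_jH_j(n)x^j$ for $n\geq c$. Put
\[
W_l(z)=\sum_{j=0}^{d-1}H_j(z)Y_{j,l}(z),\qquad2|l|\leq r .
\]
By \eqref{tele}, $W_l(n)$ is the sum of the residues of $S(x)e^{2\pi ilx}/T(n,x)$ in the strip $1/2<\Re x<3/2$. The only pole is at $x=1$, and hence
\begin{equation}\label{one}
W_l(n)=1\qquad(n\geq c).
\end{equation}

If $r=3$, then $e^{2\pi iz}W_1(z)$ satisfies \eqref{gap}, by Lemma \ref{dual}(a). So \eqref{one} contradicts Theorem \ref{crit2}(ii).

Finally, let $r\leq2$, so that $s>r$. Put $W^\pm=\sum_jH_jY_j^\pm$. A horizontal line is invariant under $x\mapsto x-1$, so \eqref{tele} and \eqref{far} give
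\begin{equation}\label{zero}
W^\pm(n)=0\qquad(n\geq c).
\end{equation}
By \eqref{far}, we may close the contours around the points $z+1,z+2,\dots$. Write $V(x)=\sum_jH_j(z)x^jU(z,x)$. Then $-W_l(z)$ is the sum of the residues of $V(x)e^{2\pi il(x-z)}$ at these points, and $W^-(z)-W^+(z)$ is the sum of the residues of $V(x)\psi(x)$. The poles have order at most $r$, and $\psi$ has period $1$. Consequently,
\[
W^+-W^-=\psi(z)W_0+\frac{\psi'(z)}{2\pi i}(W_1-W_0),
\]
where the last term is absent for $r=1$. For $r=2$ we find in the same way that $W_1-W_0=W_0-W_{-1}$. By Lemma \ref{dual}(b), both $W_0$ and this difference have polynomial growth on the whole line $\Re z=c$. By \eqref{one} and Theorem \ref{crit2}(i), they equal $1$ and $0$ identically. Thus, with $h=(d-m)/2\geq1$,
\[
W^+(z)-W^-(z)=\psi(z)=(2i)^{-d}\sum_{l=0}^d(-1)^l\binom dle^{2\pi i(h-l)z}.
\]
Let $\psi_+$ be the part of this sum with $l<h$, and let $\psi_-$ be the rest. Define
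\[
W=W^-+\psi_+=W^+-\psi_- .
\]
We have $\psi_+(c+i\tau)=O(e^{-2\pi\tau})$ and $\psi_-(c-i\tau)=O(1)$. So $W$ satisfies \eqref{gap}, by Lemma \ref{dual}(c). On the other hand, \eqref{zero} gives
\[
W(n)=(2i)^{-d}(-1)^{h-1}\binom{d-1}{h-1}\neq0\qquad(n\geq c).
\]
This contradicts Theorem \ref{crit2}(ii), and the proof is complete.
\end{proof}

Wang and Zhu \cite{WZ} also asked for which pairs the polynomials
\[
A_n(r,s;q)=\sum_{k=0}^n\binom nk^r\binom{n+k}k^sq^k
\]
form a Stieltjes moment sequence for every $q\geq0$, and for which pairs all their Hankel minors have nonnegative coefficients. They showed that $(1,1)$ has the second property, which implies the first.

\begin{cor}
Each of these two properties holds only for $(r,s)=(1,1)$.
\end{cor}

\begin{proof}
Setting $q=1$ leaves only $(1,1)$ and $(2,2)$. For $(2,2)$, the Hankel determinant of order three equals $-1632q^2+O(q^3)$, which is negative for small $q>0$.
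\end{proof}

\section{The infinite log-convexity}

By Theorem \ref{moment}, the theorem of Wang and Zhu applies to only two members of the family \eqref{def}. The criterion of Section 2 applies to infinitely many.

\begin{thm}\label{infinite}
There is an absolute constant $C$ such that $\{A_n(r,s)\}_{n=0}^\infty$ is strictly infinitely log-convex whenever $s\geq Cr^2$.
\end{thm}

\begin{proof}
We apply Theorem \ref{crit1}. Take $c_0$, $C_1$ and $C_2$ from Lemma \ref{interp}. We first enlarge $C_1$ if necessary, and then take $C\geq\max(C_2,128)$ large.

For $n\geq C_1r$, let $h=\delta^2\log f$ and $R=c_0n/(2r)$. Since $K_n+2\leq\log_2(128n^2/s)$, we have $K\leq2\log_2(n/r)$. So $e^{h(m)}=\rho_{0,m}$ for $|m-n|\leq K$, and $R\geq2(K+2)^2$ if $C_1$ is large. Moreover, $\mu_nR^2\geq c_0^2C/16\geq4000$. Thus ($C_2$) holds.

For $n<C_1r$, we have $s\geq64n^2$ and $2^{-s/r}n\leq1$. The first inequality gives $K_n\leq-2$. The second, together with \eqref{aj} and \eqref{Q}, gives $A_n\leq e\binom{2n}n^s$. Since $A_m\geq\binom{2m}m^s$ for all $m$, we obtain
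\[
\rho_{0,n}\geq e^{-2}\Big(1+\frac1{(n+1)(2n-1)}\Big)^s\geq\exp\Big(\frac s{3n^2}-2\Big)>3 .
\]
Thus ($C_1$) holds. This completes the proof.
\end{proof}

The order $r^2$ cannot be lowered, even for ordinary log-convexity.

\begin{thm}\label{fail}
If $1\leq s\leq10^{-9}r^2$, then $\{A_n(r,s)\}_{n=0}^\infty$ is not log-convex.
\end{thm}

\begin{proof}
The hypothesis implies that $r>30000$. Suppose first that $\beta>0.45$. Then \eqref{beta} gives $(11/9)^r(11/31)^s>1$, so $s<r/5$. We have $A_1\leq2^{s+1}$, $A_2\geq2^r3^s$ and $A_3\leq4\cdot3^r10^s$. Hence
\[
A_1A_3/A_2^2\leq8(3/4)^r(20/9)^{r/5}<1 .
\]

Now let $\beta\leq0.45$, and put $J=\lfloor r/1000\rfloor\geq30$. Note that $s\leq rJ/2$. The function $Q_j(x)$ increases for real $x>j$. Let $x_j$ be the point where it equals $1$. Comparison with \eqref{beta} shows that $j/\beta\leq x_j\leq(j+1)/\beta$. So $[x_J,x_{2J}]$ has length at least $(J-1)/\beta$, and for some $j$ with $J<j\leq2J$ the interval $[x_{j-1},x_j]$ contains at least $0.95/\beta>2$ integers. It therefore contains integers $n-D$, $n$ and $n+D$ with
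\[
D\geq\frac{0.95}{4\beta}\geq\frac{x_j}{10J}.
\]
At each integer $m$ of this interval, $a_j(m)$ is a largest term of $A_m$. By \eqref{Q}, the terms beyond its two neighbors decrease with ratio at most $((j+1)/(j+2))^r<1/3$. Hence $a_j(m)\leq A_m\leq4a_j(m)$.

For real $x$ in the interval and $l<j$, we have $(\log Q_l)''\leq-r/x^2$ and $(\log\binom{2x}x)''\leq1/x^2$. By \eqref{aj},
\[
(\log a_j)''(x)\leq-\frac{rj-s}{x^2}\leq-\frac{rJ}{2x_j^2}.
\]
It follows that
\[
\frac{A_{n-D}A_{n+D}}{A_n^2}\leq16\exp\Big(-\frac r{200J}\Big)\leq16e^{-5}<1,
\]
which is impossible for a log-convex sequence. This completes the proof.
\end{proof}

Theorems \ref{infinite} and \ref{fail} locate the transition only up to a constant factor. We expect that it is sharp.

\begin{conj}
There is a constant $\gamma>0$ with the following property. For every $\varepsilon>0$ and all sufficiently large $r$, the sequence $\{A_n(r,s)\}_{n=0}^\infty$ is infinitely log-convex if $s\geq(\gamma+\varepsilon)r^2$, and is not infinitely log-convex if $s\leq(\gamma-\varepsilon)r^2$.
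\end{conj}

\end{document}
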